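\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{On the large-size tail of solutions of Smoluchowski's coagulation equation at a fixed time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_k(t)$ solve the discrete coagulation equation with a smooth kernel, homogeneous of degree $\lambda$ and comparable to $x^\mu y^\nu$ for $x\le y$, where $\mu,\nu<1$. In 1987 van Dongen and Ernst predicted that, at a fixed time and as $k\to\infty$,
\[
c_k(t)\sim A\,|a'(t)|\,k^{-\lambda}e^{-a(t)k}.
\]
For every such kernel we prove that the decay rate $a$ is continuously differentiable, that the two sides are comparable, and that $c_{k+1}/c_k$ converges. This holds at all times between an initial waiting time, which vanishes for finitely supported data, and the blow-up of the second moment. We obtain the exact constant for a class that contains the Brownian, free molecular and product kernels, including gelling ones. The proof tilts the solution to the boundary of its exponential moments and studies the resulting heavy-tailed sequence through a tagged cluster.
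\end{abstract}

\section{Introduction}

Smoluchowski's equation \cite{Sm} describes clusters that grow by binary mergers. The concentration $c_k(t)$ of clusters of size $k\ge1$ satisfies
\begin{equation}\label{smol}
\dot c_k=G_k-L_kc_k,\qquad G_k=\frac12\sum_{i+j=k}K(i,j)c_ic_j,\qquad L_k=\sum_{j\ge1}K(k,j)c_j .
\end{equation}
The kernel $K$ is symmetric and homogeneous of degree $\lambda$. Such kernels are classified by the exponents $\mu$ and $\nu=\lambda-\mu$ for which $K(x,y)\asymp x^\mu y^\nu$ when $x\le y$. Here $\asymp$ means that the ratio lies between two positive constants.

We always assume that
\[
c_1(0)>0,\qquad \sum_k e^{qk}c_k(0)<\infty\quad\text{for some }q>0,
\]
and that $c$ is a nonnegative solution on an interval $[0,T_*)$ on which $\sum k^2c_k$ is locally bounded. For the kernels considered below, such a solution exists and is unique until the second moment blows up, and there is no blow-up if $\lambda\le1$ \cite{No}. Set
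\[
a(t)=\liminf_{k\to\infty}\frac{-\log c_k(t)}{k},\qquad
t_w=\inf\{t\in(0,T_*):a(t)<a(0)\},
\]
with $\inf\emptyset=T_*$. We call $t_w$ the waiting time.

A very large cluster may descend from one exceptionally large initial cluster. This is the single big jump mechanism of \cite{CNW}, and it produces a tail that remembers the initial data. A large cluster may also be assembled from pieces of comparable sizes, and then the tail should be universal. For $\nu<1$, a formal analysis of the second mechanism led van Dongen and Ernst \cite{vDE,vD} to the law
\begin{equation}\label{law}
c_k(t)\sim A_K|a'(t)|\,k^{-\lambda}e^{-a(t)k}\qquad(k\to\infty,\ t\text{ fixed}),
\end{equation}
where
\[
A_K=2\left(\int_0^1\frac{K(s,1-s)}{s^\lambda(1-s)^\lambda}\,ds\right)^{-1}.
\]
See \cite{Le} for a survey of the physical theory.

For the constant kernel, (\ref{law}) can be checked from the explicit generating function. For kernels that are not explicitly solvable, we know of no earlier proof of (\ref{law}), of the exponent $\lambda$, or of the differentiability of $a$.

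The closest rigorous results concern self-similar profiles, which solve a stationary equation. Their exponential decay was studied in \cite{FL,NV}. For kernels of degree zero, Niethammer and Vel\'azquez \cite{NV} proved that the decay rate of a profile exists. They also showed that the rescaled prefactor converges weakly, along a subsequence, to a nonzero measure solving equation (\ref{limit}) below. They identified this measure for kernels close to a constant.

\section{Main results}

We impose the following condition.

\medskip\noindent\textbf{Hypothesis A.} The kernel $K$ is smooth and symmetric on $(0,\infty)^2$ and homogeneous of degree $\lambda=\mu+\nu$, with $\mu<1$ and $\nu<1$. Moreover,
\[
K(x,y)\asymp x^\mu y^\nu\quad(x\le y),\qquad |(x\partial_x)^mK|\le C_mK\quad(m\ge1).
\]

Gelling kernels, for which $\lambda>1$, are allowed, and $K$ need not be close to a solvable kernel.

\begin{theorem}\label{T1}
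Assume Hypothesis A. If $a(0)=\infty$, in particular for finitely supported data, then $t_w=0$. In all cases $a$ is finite, positive and continuously differentiable on $(t_w,T_*)$, and $v=-a'$ is strictly positive there. There is a constant $C_K$, depending only on $K$, such that for every $t\in(t_w,T_*)$
\[
\frac{v(t)}{C_K}\le\liminf_{k\to\infty}k^\lambda e^{a(t)k}c_k(t)\le\limsup_{k\to\infty}k^\lambda e^{a(t)k}c_k(t)\le C_Kv(t).
\]
Furthermore, as $k\to\infty$,
\[
\frac{c_{k+1}(t)}{c_k(t)}\to e^{-a(t)},\qquad \frac{\dot c_k(t)}{k\,c_k(t)}\to v(t).
\]
\end{theorem}

Here is the plan of the proof. The tilted sequence $g_k=e^{a(t)k}c_k(t)$ has no exponential moments left. A convexity property in time shows that it satisfies
\[
v(t)\,k\,g_k\sim\frac12\sum_{i+j=k}K(i,j)g_ig_j
\]
wherever $a'$ exists and is nonzero. Three things then have to be excluded: a vanishing speed $v$, corners of $a$, and concentration of $g$ on thin sets of sizes. We exclude all three by following a tagged cluster through its mergers. The key estimate says that its weight depends regularly on its starting size, however irregular its partners may be.

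To identify the constant we need some structure. Recall that a Bernstein function has the form $b_0+b_1x+\int(1-e^{-\xi x})\Pi(d\xi)$ with $b_0,b_1,\Pi\ge0$.

\medskip\noindent\textbf{Hypothesis B.} For some $\kappa<1$, the kernel
\[
H(x,y)=\Big(\frac{xy}{x+y}\Big)^{\kappa-\lambda}K(x,y),
\]
which has degree $\kappa$, satisfies one of the following conditions.
\begin{itemize}
\item[(B1)] For each $y$, $H(\cdot,y)$ is a Bernstein function.
\item[(B2)] $H$ is a finite sum, with positive coefficients, of terms $x^\alpha y^\beta$ with $\alpha+\beta=\kappa$ and $|\alpha|+|\beta|<1$.
\end{itemize}

\begin{theorem}\label{T2}
Under Hypotheses A and B, the law (\ref{law}) holds for every $t\in(t_w,T_*)$.
\end{theorem}

In particular we obtain the tail in Smoluchowski's original model.

\begin{corollary}\label{Cor}
Let $K(x,y)=(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$ and let the data be finitely supported, with $c_1(0)>0$. Then for every $t>0$
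\[
c_k(t)\sim\frac{3\sqrt3}{3\sqrt3+2\pi}\,|a'(t)|\,e^{-a(t)k}\qquad(k\to\infty).
\]
\end{corollary}

We do not claim that the lower and upper limits in Theorem \ref{T1} agree under Hypothesis A alone. The borderline case $\nu=1$ and times after gelation are not treated.

\section{Examples}\label{Ex}

The derivative bounds in Hypothesis A hold for sums of positive monomials multiplied by a power of $x+y$. We therefore only check the exponents and Hypothesis B.

\medskip\noindent\emph{Example 1.} The Brownian kernel of Corollary \ref{Cor} equals $2+(x/y)^{1/3}+(y/x)^{1/3}$. It has $\nu=-\mu=1/3$ and satisfies (B2) with $\kappa=0$.

\medskip\noindent\emph{Example 2.} The free molecular kernel $(x^{1/3}+y^{1/3})^2(x^{-1}+y^{-1})^{1/2}$ has $\mu=-1/2$ and $\nu=2/3$. With $\kappa=2/3$ we get $H=(x^{1/3}+y^{1/3})^2$, so (B2) holds.

\medskip\noindent\emph{Example 3.} Let $K=x^\alpha y^\beta+x^\beta y^\alpha$ with $0\le\alpha\le\beta<1$, including the gelling range $\alpha+\beta>1$. Then $\mu=\alpha$ and $\nu=\beta$. The choice $\kappa=\beta$ gives
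\[
H=(x+y)^\alpha(x^{\beta-\alpha}+y^{\beta-\alpha}).
\]
As a function of $x$, this is positive on $(0,\infty)$, analytic off $(-\infty,0]$, and has nonnegative imaginary part in the upper half-plane. Every such function is a Bernstein function \cite[Theorem 6.2]{SSV}, so (B1) holds.

\medskip\noindent\emph{Example 4.} The waiting time cannot be omitted. Take $K=2$ and $c_k(0)=k^{-3}e^{-k}$. The function $E(t)=\sum c_k(t)(e^k-1)$ solves $\dot E=E^2$. For $t<1/E(0)$ we thus have $a(t)=1$ and $\sum e^kc_k(t)<\infty$, so $c_k(t)$ is not of order $e^{-k}$.

\section{Preliminaries}

Hypothesis A is in force from now on. The letters $c$ (without index) and $C$ denote positive constants that may change from line to line.

\subsection{Exponential moments and convexity in time}

\begin{lemma}\label{Lexp}
For each $T<T_*$ there is $q>0$ such that $\sup_{t\le T}\sum e^{qk}c_k(t)<\infty$. On $[0,T]$,
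\begin{equation}\label{loss}
L_k\asymp k^\nu,\qquad|\dot L_k|+|\ddot L_k|\le Ck^\nu .
\end{equation}
The function $a$ is nonincreasing and $a(0+)=a(0)$.
\end{lemma}

\begin{proof}
On the integers, $K(i,j)\le Cij$. Fix $R$ and put $m_r=\sum k(k\wedge R)^rc_k/r!$. Since the second moment is bounded, we may sum (\ref{smol}) against $k(k\wedge R)^r$. The increment $((i+j)\wedge R)^r-(i\wedge R)^r$ vanishes for $i\ge R$, and is at most $(i+(j\wedge R))^r-i^r$ otherwise. Hence
\[
\dot m_r\le C\sum_{p=0}^{r-1}(p+1)m_{p+1}m_{r-p}.
\]
Let $B$ bound the second moment on $[0,T]$, so that $m_1\le B$. We have $\sum_p(p+1)^{-2}(r-p)^{-3}\le Cr^{-2}$. Therefore the functions $Br^{-3}e^{(r-1)(\theta_0+\theta_1t)}$ are supersolutions for $r\ge2$ when $\theta_1$ is large. They dominate $m_r$ at $t=0$ when $\theta_0$ is large, independently of $R$. Induction on $r$, followed by $R\to\infty$, gives the first claim.

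Now $K(k,j)\le Ck^\nu j^C$. By (\ref{smol}), the sequences $c_j,\dot c_j,\ddot c_j$ decay exponentially, uniformly on $[0,T]$. Also $L_k\ge K(k,1)c_1$, and $c_1$ is bounded below. This proves (\ref{loss}). Since $\dot c_k\ge-Ck^\nu c_k$, the function $a$ is nonincreasing.

Finally, let $\theta<a(0)$ and choose $B$ with $c_k(0)\le Bk^{-3}e^{-\theta k}$. Induction on $k$ in $\dot c_k\le G_k$ gives $c_k(t)\le Bk^{-3}e^{-(\theta-CBt)k}$. Thus $a(0+)\ge\theta$.
\end{proof}

\begin{lemma}\label{Lconv}
On each compact interval $I\subset(0,T_*)$,
\begin{equation}\label{conv}
|(\log c_k)'|\le Ck,\qquad(\log c_k)''\ge-Ck,\qquad G_k\le Ckc_k .
\end{equation}
Moreover $-k^{-1}\log c_k$ converges uniformly on $I$ to $a$, which is finite.
\end{lemma}

\begin{proof}
Work on $[0,T]$, with $I\subset(0,T)$ and $T<T_*$. Put $y_k=e^{Bkt}c_k$ and $\ell_k=Bk-L_k$. By (\ref{loss}) we can choose $B$ so that $\ell_k\ge0$ and $\ell_k+3t\dot\ell_k+t^2\ddot\ell_k\ge0$. Then $y_k$ is nondecreasing, and $\int_{\sigma t}^t\ell_k$ is convex in $\log t$ for every $\sigma\in[0,1]$. Duhamel's formula reads
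\[
y_k(t)=c_k(0)e^{\int_0^t\ell_k}+\frac t2\int_0^1e^{\int_{\sigma t}^t\ell_k}\sum_{i+j=k}K(i,j)y_i(\sigma t)y_j(\sigma t)\,d\sigma .
\]
Log-convexity is preserved by products, sums and integrals. By induction, $y_k(t)>0$ for $t>0$ and $\log y_k$ is convex in $\log t$.

Fix $s\in(0,\min I)$ and put $s_k=s(1-1/(2k))$. For $k\ge2$, $i=\lfloor k/2\rfloor$ and $j=\lceil k/2\rceil$ we have $s_k-s_j\ge s/(4k)$. Hence
\[
y_k(s_k)\ge(2k)^{-C}y_i(s_i)y_j(s_j).
\]
Iterating along a balanced binary tree gives $y_k(s)\ge e^{-Ck}$. So $|\log y_k|\le Ck$ on $[s,T]$, and convexity yields the first two bounds in (\ref{conv}). The third follows from $G_k=\dot c_k+L_kc_k$.

The third bound implies $c_{i+j}\ge(i+j)^{-C}c_ic_j$. By \cite{dBE}, if $x_{i+j}\le x_i+x_j+C\log(i+j)$ for all $i,j$, then $x_k/k$ converges. We apply this to $x_k=-\log c_k$. The first bound makes the convergence uniform.
\end{proof}

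Thus $-a(t)+Ct^2$ is convex on $I$. The one-sided speeds $v_\pm(t)=-a'(t\pm)$ exist, and
\begin{equation}\label{semi}
0\le v_-(t)\le v_+(t),\qquad v_-(t)\ge v_+(s)-C(t-s)\quad(s<t\text{ in }I).
\end{equation}
We shall use two further consequences of (\ref{conv}), obtained by comparing derivatives with difference quotients.
\begin{itemize}
\item[(a)] If $a$ is differentiable at $t$, then $\dot c_k/(kc_k)$ and $G_k/(kc_k)$ tend to $v(t)$.
\item[(b)] If $v_-\ge\eps$ near $I$, then $G_k\ge\eps kc_k/2$ on $I$ for all large $k$.
\end{itemize}

\subsection{The tilted sequence}

For sequences, write $Q_k(g,h)=\frac12\sum_{i+j=k}K(i,j)g_ih_j$. The sequence
\[
g_k(t)=e^{a(t)k}c_k(t)
\]
satisfies $g_k=e^{o(k)}$ and $Q_k(g,g)=e^{ak}G_k$. Doubling arguments related to the next lemma are used for profiles in \cite{NV}.

\begin{lemma}\label{Lmean}
Let $g_k=e^{o(k)}$ be positive. The following hold for $n\ge k_0$, with $c$ and $C$ depending only on $K$.
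\begin{itemize}
\item[(i)] If $Q_k(g,g)\le Bkg_k$ for $k\ge k_0$, then $\sum_{n\le k\le2n}g_k\le CBn^{1-\lambda}$.
\item[(ii)] If $Q_k(g,g)\ge\eps kg_k$ for $k\ge k_0$, then $\sum_{k\le n}k^\mu g_k\ge c\,\eps n^{1-\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $m(n)=n^{\lambda-1}\sum_{n\le k\le2n}g_k$. Summing the assumption over $[2n,4n]$ gives $m(2n)\ge(c/B)m(n)^2$. If $m(n)>B/c$, then $m(2^ln)$ grows exponentially in $2^l$. This contradicts $g_k=e^{o(k)}$.

(ii) Put $s=n^{\nu-1}\sum_{k\le n}k^\mu g_k$ and $S_N=n^{\nu-1}\sum_{k\le N}k^\mu g_ke^{k/n}$. If $k=i+j>n$ and $i\le j$, then $k^{\mu-1}K(i,j)\le Cn^{\nu-1}i^\mu j^\mu$. Therefore
\[
S_N\le es+(C/\eps)S_{N-1}^2 .
\]
If $4Ces\le\eps$, induction gives $S_N\le2es$ for all $N$. This again contradicts $g_k=e^{o(k)}$.
\end{proof}

By (\ref{conv}), part (i) applies to $g(t)$ with $k_0=1$, locally uniformly in $t>0$. Summation over dyadic blocks gives
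\begin{equation}\label{up}
\sum_{k\le n}k^\mu g_k(t)\le Cn^{1-\nu}.
\end{equation}

\section{Proofs}

\subsection{The speed does not vanish}

We use the backward equation of the tagged cluster process of \cite{DFT}.

\begin{lemma}\label{Lspeed}
The function $v_-$ is bounded away from zero on compact subsets of $(t_w,T_*)$.
\end{lemma}

\begin{proof}
Let $t_w<t'<T<T_*$. The function $a$ is locally Lipschitz and $a(t')<a(0+)$. So there is a point of differentiability $t_2\in(0,t')$ with $v(t_2)>0$. Fix $t_1\in(0,t_2)$; then $a(t_1)>a(t_2)$. We shall prove that, for $t\in[t_2,T]$ and $a(t)/2\le q<a(t)$,
\begin{equation}\label{nonchar}
\sum_iic_i(t)e^{qi}\le C\Big(\Big|\sum_i\dot c_i(t)e^{qi}\Big|+\sum_ic_i(t)e^{qi}\Big),
\end{equation}
with $C$ independent of $t$ and $q$.

This suffices. Suppose that $v(t)$ exists and is positive. By (a) and Lemma \ref{Lmean}(ii), the left side of (\ref{nonchar}) diverges as $q\uparrow a(t)$. By (a) again, the right side is $C(v(t)+o(1))$ times the left side. Thus $v(t)\ge1/C$. So on $[t_2,T]$ the speed, where it exists, is either $0$ or at least $1/C$. It is positive at $t_2$, and by (\ref{semi}) it cannot jump downwards. Hence $v_-\ge1/C$ on $(t_2,T]$.

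\emph{Step 1: the backward equation.} For $N\ge1$ and $s\in[t_1,t]$, let
\[
-\partial_s\varphi_i=\sum_jK(i\wedge N,j)c_j(s)(\varphi_{i+j}-\varphi_i),\qquad\varphi_i(t)=e^{qi}.
\]
For $i\ge N$ we take the solution
\[
\varphi_i(s)=e^{qi}\exp\int_s^t\sum_jK(N,j)c_j(e^{qj}-1)\le e^{qi+C_qN^\nu}.
\]
The remaining equations form a finite triangular system with a positive solution.

Put $r_i=\log(\varphi_{i+1}/\varphi_i)-q$ and $\delta=\frac12\min(1,1-\nu)$. We claim that
\begin{equation}\label{ratio}
|r_i(s)|\le Ci^{-\delta},
\end{equation}
uniformly in $s,t,q,N$. We have $r_i=0$ for $i\ge N$ and for $s=t$. For $i<N$,
\[
-\partial_sr_i=\sum_jK(i,j)c_j\frac{\varphi_{i+j}}{\varphi_i}
\left[\frac{K(i+1,j)}{K(i,j)}e^{r_{i+j}-r_i}-1\right]-(L_{i+1}-L_i).
\]
Here $|\log(K(i+1,j)/K(i,j))|\le C_0/i$ and $|L_{i+1}-L_i|\le Ci^{\nu-1}$.

Let $C_1=C_0/(1-2^{-\delta})$ and $A=A(s)=C_1+C_2(t-s)$. Go backwards from $t$ to the first time at which some $|r_i|$ equals $Ai^{-\delta}$. Suppose that $r_i>0$; the other sign is symmetric. Then
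\[
r_i-r_{i+j}\ge A(1-2^{-\delta})i^{-\delta}\min(1,j/i),
\]
so the bracket is nonpositive for $j\ge C_1i^\delta/A$. The remaining $j$ satisfy $j\le i^\delta$ and $\varphi_{i+j}/\varphi_i\le e^{qj+C_1}$, and for them the bracket is at most $C/i$. Since $q\le a(s)$, estimate (\ref{up}) gives
\[
-\partial_sr_i\le Ci^{\nu-1}i^{\delta(1-\nu)}\le Ci^{-\delta},
\]
with $C$ independent of $C_2$. This is impossible if $C_2>C$, and (\ref{ratio}) follows.

\emph{Step 2: duality.} Define the following functions of $s$:
\begin{gather*}
\mathsf N=\sum c_i\varphi_i,\qquad\mathsf M=\sum ic_i\varphi_i,\qquad\mathsf G=\sum G_i\varphi_i,\\
\mathsf L=\sum L_ic_i\varphi_i,\qquad\mathsf D=\sum\dot c_i\varphi_i=\mathsf G-\mathsf L .
\end{gather*}
Differentiating and using (\ref{smol}), we get
\[
\mathsf N'=-\mathsf G+o(1),\qquad\mathsf M'=o(1),\qquad\mathsf D'=-\sum\dot L_ic_i\varphi_i+o(1).
\]
The errors come from the truncation of $K$ and are at most $C_qe^{C_qN^\nu}\sum_{i>N}i^Cc_i(s)e^{qi}$. For fixed $t$ and $q$ they tend to $0$ as $N\to\infty$, uniformly in $s$, because $q<a(t)$ and $\nu<1$. By (\ref{loss}), $|\mathsf D'|\le C\mathsf L+o(1)$.

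Choose $\eta>0$ with $(1-\eta)e^{a(T)/4}\ge1+\eta$. By (\ref{ratio}) and Lemma \ref{Lexp}, there is a fixed $J$ such that, for $i>J$,
\[
r_i\ge-q/2,\qquad\sum_{j>J}K(i,j)c_j\le\eta L_i .
\]
Consequently
\[
\mathsf G\ge\sum_{i>J}\sum_{j\le J}K(i,j)c_ic_j\varphi_{i+j}\ge(1+\eta)\mathsf L-C\mathsf N .
\]
It follows that $\mathsf G+\mathsf L\le C(|\mathsf D|+\mathsf N)$. Gronwall's inequality now gives
\[
\mathsf N(t_1)\le C(|\mathsf D(t)|+\mathsf N(t))+o(1).
\]
On the other hand, (\ref{ratio}) and $q\le a(t_2)<a(t_1)$ imply
\[
\mathsf M(t_1)\le\varphi_1(t_1)\sum_iic_i(t_1)e^{qi+Ci^{1-\delta}}\le C\varphi_1(t_1)\le C\mathsf N(t_1).
\]
Since $\mathsf M(t)=\mathsf M(t_1)+o(1)$, letting $N\to\infty$ proves (\ref{nonchar}).
\end{proof}

\subsection{The limit equation and a growth estimate}

For measures $f,h$ on $(0,\infty)$, let $Q(f,h)$ be the image of $\frac12K(y,z)f(dy)h(dz)$ under $(y,z)\mapsto y+z$. Write $\langle f,u\rangle=\int u\,df$, and put
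\[
\|f\|_x=x^{\lambda-1}|f|((x,2x)),\qquad f_r(B)=r^{\lambda-1}f(rB).
\]
We call $f$ \emph{$M$-moderate} if $\|f\|_x\le M$ for all $x$, and \emph{moderate} if this holds for some $M$. An $M$-moderate measure satisfies
\begin{equation}\label{small}
\int_{(0,x]}y^\mu|f|(dy)\le CMx^{1-\nu},\qquad|Q(f,f)|((x,2x])\le CM^2x^{2-\lambda}.
\end{equation}
By the first bound, very small clusters contribute uniformly little to $Q$. Hence $Q$ is vaguely continuous on $M$-moderate measures, including complex ones.

Let $\cS_M$ be the set of nonnegative $M$-moderate measures such that
\begin{equation}\label{limit}
xf=Q(f,f)
\end{equation}
and
\begin{equation}\label{low}
\int_{(0,x]}y^\mu f(dy)\ge x^{1-\nu}/M\qquad(x>0).
\end{equation}
This set is vaguely compact and invariant under $f\mapsto f_r$. By (\ref{small}) and (\ref{low}), there is $D\ge2$ such that
\begin{equation}\label{D}
f([x,Dx])\ge cx^{1-\lambda}\qquad(f\in\cS_M,\ x>0).
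\end{equation}
In this subsection and the next, constants may depend on $M$.

Fix a nonnegative $M$-moderate measure $\varrho$. Put $W(y,z)=K(y,z)/(y+z)$, and choose $C_0$ with $|\partial_y\log W|\le C_0/y$. The operators
\[
\cT u(y)=\int W(y,z)u(y+z)\varrho(dz),\qquad\cL d=\frac2xQ(d,\varrho)
\]
are adjoint, and $\cL(x\varrho)=Q(\varrho,\varrho)$. They describe a tagged cluster that absorbs partners drawn from $\varrho$. By (\ref{small}),
\begin{equation}\label{tiny}
\int_{(0,\eps y]}W(y,z)\varrho(dz)\le C\eps^{1-\nu}\qquad(\eps\le1).
\end{equation}
Summing over dyadic ranges of $z/y$, we can therefore choose $P>|\lambda|+3$, depending only on $K$ and $M$, such that $\cT(y^{-P})\le y^{-P}/2$. Define
\[
\Phi(y)=\frac{y^P}{(1+y)^{2P}},\qquad U=\sum_{n\ge0}\cT^n\Phi\le2y^{-P}.
\]

\begin{lemma}\label{Lpot}
The following hold for all $\ell>0$.
\begin{itemize}
\item[(i)] $|\log U(y')-\log U(y)|\le C|\log(y'/y)|$.
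\item[(ii)] Given $C_1$, put $\cT_\ell u(y)=e^{-C_1\ell/y}\cT u(y)$. Then $\sum_n\cT_\ell^n\Phi(\ell)\ge cU(\ell)$, where $c$ also depends on $C_1$.
\item[(iii)] If $x\varrho\le Q(\varrho,\varrho)$, then $U(\ell)\ge c\ell^{\lambda-2}\int_{x>\ell}x\Phi(x)\varrho(dx)$.
\item[(iv)] If $d\ge0$ is moderate and $d\ge\cL d$, then $\langle d,\Phi\rangle\ge c\ell^{1-\lambda}U(\ell)\|d\|_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $U_0=\Phi$ and $U_{n+1}=\Phi+\cT U_n$, so that $U_n\uparrow U$. Take $A\ge P+4C_0$ large and $\eps=4C_0/A$. We show by induction that $y|U_n'|\le AU_n$. For $n=0$ this follows from $y|\Phi'|\le P\Phi$.

Split $\cT U_n(y)=I_1+I_2$ according to whether $z\le\eps y$ or $z>\eps y$. The induction hypothesis and (\ref{tiny}) give
\begin{equation}\label{half}
I_1\le Ce^{4C_0}\eps^{1-\nu}U_n(y)\le\tfrac12U_{n+1}(y),
\end{equation}
once $A$ is large. In $I_2$ we have $Az/(y+z)\ge2C_0$. Hence
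\begin{align*}
y|U_{n+1}'(y)|&\le P\Phi+\int W(y,z)U_n(y+z)\Big(C_0+A-\frac{Az}{y+z}\Big)\varrho(dz)\\
&\le AU_{n+1}+C_0(I_1-I_2-\Phi)\le AU_{n+1}.
\end{align*}

(ii) Let $Z$ have the law $W(y,z)U(y+z)\varrho(dz)/U(y)$ on $(0,\infty)$, with the remaining mass $\Phi(y)/U(y)$ placed at $\infty$. By (\ref{half}), $Z>\eps y$ with probability at least $1/2$. So $\mathbb E[Z/(y+Z)]\ge\eps/4$. Put $B=4C_1/\eps$ and $h(y)=e^{-B\ell/y}$. By Jensen's inequality,
\[
\frac{\Phi+\cT_\ell(hU)}{hU}(y)\ge\mathbb E\exp\Big\{\frac\ell y\Big(\frac{BZ}{y+Z}-C_1\Big)\Big\}\ge1 .
\]
Since $\cT^nU\to0$, iteration gives $\sum_n\cT_\ell^n\Phi\ge hU$. Now take $y=\ell$.

(iii) Let $m_\le$ and $m_>$ be the restrictions of $x\varrho$ to $(0,\ell]$ and $(\ell,\infty)$. Let $\sigma$ be the restriction of $\cL m_\le$ to $(\ell,\infty)$. Then $m_>\le\sigma+\cL m_>$. Integrate $U$ against this inequality. Since $\langle m_>,U\rangle<\infty$ and $\cT U=U-\Phi$, we get $\langle m_>,\Phi\rangle\le\langle\sigma,U\rangle$.

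In $\langle\sigma,U\rangle$, the pairs with $y,z\le\ell<y+z$ contribute at most $C\ell^{2-\lambda}U(\ell)$, by (i) and (\ref{small}). For $y\le\ell<z$,
\[
W(y,z)U(y+z)\le C(y/\ell)^\mu W(\ell,z)U(\ell+z).
\]
So these pairs contribute at most $CU(\ell)\ell^{-\mu}\int_{(0,\ell]}y^{1+\mu}\varrho(dy)\le C\ell^{2-\lambda}U(\ell)$.

(iv) Let $J=[y,(1+\eps')y]$, with $\eps'$ a small constant, and let $\tilde d$ be the restriction of $d$ to $[y,\infty)$. The measure $\tilde d-\cL\tilde d$ is nonnegative. By (\ref{tiny}) it gives mass at least $d(J)/2$ to $J$. Thus
\[
\langle d,\Phi\rangle\ge\langle\tilde d,\Phi\rangle=\langle\tilde d-\cL\tilde d,U\rangle\ge cU(y)d(J).
\]
Cover $(\ell,2\ell)$ by a bounded number of such intervals.
\end{proof}

\begin{corollary}\label{Cgrowth}
Let $\varrho,d\ge0$ be moderate, with $\varrho\ne0$, $x\varrho\le Q(\varrho,\varrho)$ and $xd\ge2Q(d,\varrho)$. Then $\|d\|_\ell=O(\ell)$ as $\ell\to0$. If $\varrho\in\cS_M$, then $d=0$.
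\end{corollary}

\begin{proof}
Parts (iii) and (iv) give
\[
\|d\|_\ell\int_{x>\ell}x\Phi(x)\varrho(dx)\le C\ell\,\langle d,\Phi\rangle ,
\]
which proves the first claim. If $\varrho\in\cS_M$, apply this inequality to $d_r$ and $\varrho_r$ with $\ell=x/r\le1$. By (\ref{D}) we obtain $\|d\|_x\le Cx/r$, with $C$ independent of $r$. Let $r\to\infty$.
\end{proof}

\subsection{Regularity of the limits}

\begin{lemma}\label{Lreg}
Every $f\in\cS_M$ has a density $x^{-\lambda}u(x)$, where $u$ is $C^1$ and
\[
1/C\le u\le C,\qquad|xu'(x)|\le C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a fixed fraction of the mass is spread out at each small scale.} Let $f\in\cS_M$ and $|\theta|\ge1$. Put $\ell=1/|\theta|$ and $\ell'=\ell/(4D^2)$. We use the operators above with $\varrho=f$. The measure $m=xf$ satisfies $m=\cL m$. Let $\sigma$ be the restriction of $\cL(m1_{(0,\ell']})$ to $(\ell',\ell]$. Then
\[
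m1_{(\ell',\infty)}\ge\sigma+\cL(m1_{(\ell',\infty)}),\qquad\text{so}\qquad m\ge\sum_{n\ge0}\cL^n\sigma .
\]

The total mass $|\sigma|$ is at most $C\ell^{2-\lambda}$. Take $y\in[\ell'/D,\ell']$, and $z$ in either $[\ell',D\ell']$ or $[3D\ell',3D^2\ell']$. Then (\ref{D}) shows that $\sigma$ gives mass at least $c\ell^{2-\lambda}$ to each of $(\ell',2D\ell']$ and $[3D\ell',\ell]$. These intervals are at distance $\ell/(4D)$, and both lie in $(0,1/|\theta|]$. Hence, for some $\eta>0$ depending only on $K$ and $M$,
\begin{equation}\label{defi}
|\langle\sigma,e^{i\theta x}\rangle|\le(1-\eta)|\sigma| .
\end{equation}

For $y\in(\ell',\ell]$ and $\zeta\ge0$ we have
\[
W(y+\zeta,z)\ge e^{-C_1\ell/(\ell+\zeta)}W(\ell+\zeta,z),\qquad C_1=4D^2C_0 .
\]
Let $\cL_\ell$ be the adjoint of $\cT_\ell$, and put $\pi=|\sigma|\sum_n\cL_\ell^n\delta_\ell$. Let $\tilde\sigma$ be the probability measure $\sigma/|\sigma|$ translated by $-\ell$. Comparing the weights of the same sequence of partners, started from $y$ and from $\ell$, we obtain
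\begin{equation}\label{minor}
xf\ge\tilde\sigma*\pi,\qquad\langle\pi,\Phi\rangle\ge c .
\end{equation}
The second bound follows from Lemma \ref{Lpot}(ii),(iii) and (\ref{D}). The measure $\pi$ is carried by $[\ell,\infty)$ and $\tilde\sigma$ by $[-\ell,0]$. So the first bound implies $\pi([x,2x])\le Cx^{2-\lambda}$ for all $x$.

\emph{Step 2: high Fourier coefficients tend to zero.} Suppose that $f^j\in\cS_M$, that $|\theta_j|\to\infty$, and that $f^j\to f$ and $e^{i\theta_jx}f^j\to w$ vaguely. We claim that $w=0$.

We have $|w|\le f$ and $xw=Q(w,w)$. Hence $\varrho=|w|$ and $d=f-|w|$ satisfy
\[
x\varrho\le Q(\varrho,\varrho),\qquad xd\ge2Q(d,\varrho).
\]
Along a subsequence, the measures $\pi^j$ of Step 1 converge to a measure $\pi^\infty$ with $\langle\pi^\infty,\Phi\rangle\ge c$. Write $xf^j$ as the sum of $\tilde\sigma^j*\pi^j$ and a nonnegative remainder. The support of $\tilde\sigma^j$ shrinks to $\{0\}$, so the remainder tends to $xf-\pi^\infty$. By (\ref{defi}), for every continuous compactly supported $\chi$,
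\[
|\langle xw,\chi\rangle|\le\langle xf-\pi^\infty,|\chi|\rangle+(1-\eta)\langle\pi^\infty,|\chi|\rangle .
\]
Thus $xd\ge\eta\pi^\infty$, and $\langle xd,\Phi\rangle\ge c\eta$.

The same argument applies to $f^j_r$ with the frequencies $r\theta_j$. It gives $\langle xd_r,\Phi\rangle\ge c\eta$ for every $r>0$. If $w\ne0$, however, Corollary \ref{Cgrowth} and dominated convergence give $\langle xd_r,\Phi\rangle\to0$ as $r\to0$. This proves the claim.

\emph{Step 3: a rate of decay.} Fix a smooth $\chi\ge0$, supported in $[1/2,2]$, with $\sum_{r\in2^{\mathbb Z}}\chi(x/r)=1$. Put
\[
F(R)=\sup\{|\langle f,\chi e^{i\theta x}\rangle|:\ f\in\cS_M,\ |\theta|\ge R\}.
\]
This function is bounded, and it tends to $0$ by Step 2 and compactness. Equation (\ref{limit}) gives
\[
\langle f,\chi e^{i\theta x}\rangle=\frac12\iint\chi(y+z)W(y,z)e^{i\theta(y+z)}f(dy)f(dz).
\]
Insert the partition $\chi(y/r)\chi(z/r')$. By symmetry it suffices to treat $r\le r'$, and then $r'\in[1/8,4]$. After rescaling, the integral for a given pair $(r,r')$ is
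\[
(rr')^{1-\lambda}\iint\Psi(y,z)\,\chi(y)e^{ir\theta y}\,\chi(z)e^{ir'\theta z}\,f_r(dy)f_{r'}(dz).
\]
Here $\Psi(y,z)$ is $\chi(ry+r'z)W(ry,r'z)$ times a fixed smooth cutoff equal to $1$ on $[1/2,2]^2$. By Hypothesis A, each derivative of $\Psi$ is $O(r^\mu)$. Its Fourier transform is therefore bounded by $Cr^\mu(1+|\xi|)^{-2}(1+|\zeta|)^{-4}$.

Fourier inversion separates the variables $y$ and $z$, and yields
\[
F(R)\le\eps(R)\big(F(R/16)+R^{-3}\big),
\]
where
\[
\eps(R)=C\sum_{r\in2^{\mathbb Z},\,r\le4}r^{1-\nu}\Big(F(rR/2)+\frac1{1+rR}\Big).
\]
By dominated convergence $\eps(R)\to0$, so $R^3F(R)$ is bounded. Thus $\chi f$ has a $C^1$ density with uniform bounds. Scale invariance gives $u+|xu'|\le C$.

\emph{Step 4: positivity.} Equation (\ref{limit}) now holds pointwise. So the open set $O=\{u>0\}$ is closed under addition. It accumulates at $0$ by (\ref{low}), and hence it is dense. Given $x>0$, choose an interval $J\subset O\cap(0,x)$. Then $x-J$ meets $O$, so $x\in O$. Compactness and equicontinuity give a uniform lower bound for $u(1)$. Scaling extends it to all $x$.
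\end{proof}

\subsection{The decay rate has no corners}

\begin{lemma}\label{Lcorner}
For every $t\in(t_w,T_*)$ we have $v_-(t)=v_+(t)$.
\end{lemma}

\begin{proof}
Write $v_\pm=v_\pm(t)$. For $\tau\in\mathbb R$ and large $n$, put
\[
h_n^\tau=n^{\lambda-1}\sum_kc_k(t+\tau/n)\,e^{a(t)k-v_+\tau k/n}\,\delta_{k/n}.
\]
By Lemma \ref{Lspeed} and (b), both parts of Lemma \ref{Lmean} apply to $g(s)$, uniformly for $s$ near $t$. Moreover $n(a(t)-a(t+\tau/n))$ tends to $v_+\tau$ for $\tau\ge0$, and to $v_-\tau$ for $\tau\le0$. By (\ref{conv}), the $h_n^\tau$ are locally equi-Lipschitz in $\tau$ when tested against compactly supported functions.

We can therefore extract a vague limit $h^\tau$ for all $\tau$ simultaneously. It has three properties.
\begin{itemize}
\item[1.] For some $M$ independent of $\tau$, the measures $h^\tau$ with $\tau\ge0$, and $e^{(v_+-v_-)\tau x}h^\tau$ with $\tau\le0$, are $M$-moderate and satisfy (\ref{low}).
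\item[2.] In the weak sense, $\partial_\tau h^\tau=Q(h^\tau,h^\tau)-v_+xh^\tau$. The loss term disappears because $L_k=o(k)$.
\item[3.] For continuous compactly supported $\chi\ge0$, the function $\langle h^\tau,\chi\rangle$ is convex in $\tau$. Indeed, by (\ref{conv}), the logarithm of each nonzero term of $\langle h_n^\tau,\chi\rangle$ has second derivative at least $-C/n$.
\end{itemize}

A convex function that is bounded on $[0,\infty)$ is nonincreasing on $\mathbb R$. So $h^\tau$ decreases to a measure $h^\infty$ as $\tau\to\infty$, and $v_+xh^\infty=Q(h^\infty,h^\infty)$. Thus $\varrho=h^\infty/v_+$ belongs to some $\cS_{M'}$.

Since $\partial_\tau h^\tau\le0$, we have $v_+xh^0\ge Q(h^0,h^0)$. Hence $d=h^0-h^\infty\ge0$ satisfies $xd\ge2Q(d,\varrho)$. Corollary \ref{Cgrowth} gives $h^0=h^\infty$.

For $\tau<0$, Duhamel's formula now reads
\[
0=e^{v_+\tau x}(h^\tau-h^\infty)+\int_\tau^0e^{v_+\sigma x}\big[Q(h^\sigma,h^\sigma)-Q(h^\infty,h^\infty)\big]\,d\sigma .
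\]
Both terms are nonnegative, so $h^\tau=h^\infty$. By property 1, $e^{(v_+-v_-)\tau x}h^\infty$ satisfies (\ref{low}) for all $\tau<0$. Letting $\tau\to-\infty$ forces $v_+=v_-$.
\end{proof}

\subsection{From weak to pointwise asymptotics}

\begin{lemma}\label{Lpoint}
Let $\gamma_k=e^{o(k)}$ be positive, with $Q_k(\gamma,\gamma)\sim k\gamma_k$. Then the measures $\gamma^n=n^{\lambda-1}\sum_k\gamma_k\delta_{k/n}$ are vaguely relatively compact. Their limit points lie in $\cS_M$, where $M$ depends only on $K$. If $\gamma^n\to f$ along a subsequence, then along it $n^\lambda\gamma_{\lfloor nx\rfloor}\to f(x)$, locally uniformly in $x>0$.
\end{lemma}

\begin{proof}
Lemma \ref{Lmean} and the continuity of $Q$ give the first two assertions. Choose $f^n\in\cS_M$ whose distance to $\gamma^n$, in a metric for vague convergence, tends to $0$. Put $b_n=n^{-\lambda}f^n(1)$. By Lemma \ref{Lreg}, $b_n\asymp n^{-\lambda}$.

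Suppose that $\gamma^n\to f$ along a subsequence and that $k/n\to x$. Then $\gamma^k\to f_x$, and so $f^k\to f_x$. By equicontinuity, $n^\lambda b_k\to f(x)$. The last assertion therefore holds for $b$. It remains to prove that $\rho_k=\gamma_k/b_k$ tends to $1$.

For small $\delta>0$, let $Q_k^\delta$ be the part of $Q_k$ with $i,j\ge\delta k$. Passing to subsequences and using (\ref{limit}), we see that all limit points of
\begin{equation}\label{central}
\frac{Q_k^\delta(b,\gamma)}{kb_k}\qquad\text{and}\qquad\frac{Q_k^\delta(b,b)}{kb_k}
\end{equation}
lie in $[1-C\delta^{1-\nu},1]$.

\emph{Lower bound.} Given a small $\eps>0$, choose $\delta$ with $C\delta^{1-\nu}<\eps$. Suppose that $\rho_j\ge p$ for $\delta k\le j<k$, where $0<p\le1$. Then $Q_k^\delta(\gamma-pb,\gamma-pb)\ge0$, that is,
\[
Q_k^\delta(\gamma,\gamma)\ge2pQ_k^\delta(b,\gamma)-p^2Q_k^\delta(b,b).
\]
For large $k$, (\ref{central}) gives $\rho_k\ge p(2-p-5\eps)$, uniformly in $p$. Consequently
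\[
\rho_k\ge(1+\eps)\min\Big(1-6\eps,\ \min_{\delta k\le j<k}\rho_j\Big).
\]
By induction, $\inf\rho_k>0$. Taking lower limits then gives $\liminf\rho_k\ge1-6\eps$. Hence $\liminf\rho_k\ge1$.

\emph{Upper bound.} The sums of $\gamma$ and of $b$ over $[\delta k,k]$ differ by $o(k^{1-\lambda})$. Together with the lower bound, this yields
\[
\sum_{\delta k\le j\le k}|\gamma_j-b_j|=o(k^{1-\lambda}).
\]
Put $R_k=\max_{\delta k\le j<k}\rho_j$. Then $|Q_k^\delta(\gamma-b,\gamma)|\le o(1)R_kkb_k$. By Lemma \ref{Lmean}(i), the terms of $Q_k(\gamma,\gamma)$ outside $Q_k^\delta$ contribute at most $C\delta^{1-\nu}R_kkb_k$. Using (\ref{central}), we obtain
\[
\rho_k\le1+o(1)+(C\delta^{1-\nu}+o(1))R_k .
\]
For small $\delta$ this shows first that $\rho_k$ is bounded, and then that $\limsup\rho_k\le(1-C\delta^{1-\nu})^{-1}$. Let $\delta\to0$.
\end{proof}

\section{Proofs of the theorems and of the corollary}

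\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{Lexp} and \ref{Lconv} show that $0<a(t)<\infty$ for $t>0$. In particular $t_w=0$ if $a(0)=\infty$.

On $(t_w,T_*)$ the function $a$ is differentiable by Lemma \ref{Lcorner}. Since $-a+Ct^2$ is locally convex, $a$ is $C^1$ there. Lemma \ref{Lspeed} gives $v>0$, and (a) gives $\dot c_k/(kc_k)\to v$.

Fix $t\in(t_w,T_*)$ and put $\gamma_k=e^{a(t)k}c_k(t)/v(t)$. By (a), $Q_k(\gamma,\gamma)\sim k\gamma_k$. By Lemma \ref{Lpoint}, every subsequence has a further subsequence along which $k^\lambda\gamma_k$ and $k^\lambda\gamma_{k+1}$ both tend to $f(1)$, for some $f\in\cS_M$. By Lemma \ref{Lreg}, $f(1)$ lies between two positive constants depending only on $K$. This proves the two-sided bound, and also $\gamma_{k+1}/\gamma_k\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By the preceding proof, it suffices to show that every $f\in\cS_M$ equals $A_Kx^{-\lambda}$. In terms of $u=x^\lambda f$, equation (\ref{limit}) reads
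\begin{equation}\label{ueq}
u(x)=\frac12\int_0^1K\Big(\frac1s,\frac1{1-s}\Big)u(sx)\,u((1-s)x)\,ds .
\end{equation}
We have $xy/(x+y)=1$ at the point $(1/s,1/(1-s))$. So (\ref{ueq}) is unchanged when $K$ is replaced by $H$. Thus $h=x^{-\kappa}u$ solves (\ref{limit}) with the kernel $H$.

Put $b=1-\kappa>0$ and
\[
\Lambda(p)=\int_0^\infty e^{-px}h(x)\,dx,\qquad\Theta=\Lambda^{-1/b}.
\]
Since $u\asymp1$, we have $\Theta(p)\asymp p$ and $\Theta'(p)\asymp1$. Let $R_-$ and $R_+$ be the infimum and the supremum of $\Theta'$ on $(0,\infty)$.

Fix $p>0$. Let $X$ and $Y$ be independent, each equal to $\Theta(p)$ times a variable with density $e^{-px}h(x)/\Lambda(p)$. The Laplace transform of the equation for $h$ is
\[
-\Lambda'(p)=\tfrac12\Lambda(p)^2\,\Theta(p)^{-\kappa}\,\mathbb EH(X,Y),
\]
which is the same as
\begin{equation}\label{Theta}
\Theta'(p)=\frac{\mathbb EH(X,Y)}{2b}.
\end{equation}
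Moreover $\mathbb Ee^{-\xi X}=\big(\Theta(p+\xi\Theta(p))/\Theta(p)\big)^{-b}$, and so
\[
(1+R_+\xi)^{-b}\le\mathbb Ee^{-\xi X}\le(1+R_-\xi)^{-b}\qquad(\xi\ge0).
\]
Let $Z,Z'$ be independent gamma variables with shape $b$ and scale $1$. The two bounds are the Laplace transforms of $R_+Z$ and $R_-Z$. It follows that
\[
\mathbb EB(R_-Z)\le\mathbb EB(X)\le\mathbb EB(R_+Z)
\]
for every Bernstein function $B$. The inequalities are reversed for negative powers of $x$, which are positive mixtures of decaying exponentials.

Under (B1), apply this in each variable in turn:
\[
R_-^\kappa\,\mathbb EH(Z,Z')\le\mathbb EH(X,Y)\le R_+^\kappa\,\mathbb EH(Z,Z').
\]
The expectation on the right is finite, because $H\le H(1,1)\max(x,y)^\kappa$.

Under (B2), each $\mathbb E[X^\alpha Y^\beta]$ lies between two bounds that do not depend on $p$ and whose ratio is $(R_+/R_-)^{|\alpha|+|\beta|}$. These bounds are finite, because $\alpha,\beta>\kappa-1=-b$.

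In both cases (\ref{Theta}) gives $R_+/R_-\le(R_+/R_-)^\sigma$ for some $\sigma<1$. Hence $R_+=R_-$, and $\Lambda$ is a multiple of $p^{-b}$. So $u$ is a positive constant, and (\ref{ueq}) shows that this constant is $A_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Here $\lambda=0$, $t_w=0$ and $T_*=\infty$. By Example 1, Theorem \ref{T2} applies. Finally,
\[
\int_0^1K(s,1-s)\,ds=2+2\,\Gamma(4/3)\Gamma(2/3)=2+\frac{4\pi}{3\sqrt3},
\]
which gives the stated constant.
\end{proof}

\end{document}
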